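# Initial data gluing one sphere at a time: thin shells, a convergent scheme and the exterior mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the gluing of asymptotically flat vacuum data onto a Kerr exterior to an elliptic problem on each sphere of a foliation and an ordinary differential equation for the ten Kerr parameters. No symmetry is assumed. Data decaying like $r^{-\tau}$, $\frac12<\tau\le1$, can then be glued at radius $R$ across a shell of thickness $O(R^{2-2\tau})$, where earlier theorems use a thickness comparable to $R$. We prove that a spectral discretisation converges to the glued data and to the exterior parameters, exponentially fast for analytic input. For Brill–Lindquist and Misner data we compute the increase of the ADM mass to leading order, and find its minimum among gluings that deform the metric by no more than the necessary order of magnitude.

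## 1. Introduction

The vacuum constraint equations

$$\mathcal R[g]-|K|^2+(\operatorname{tr}K)^2=0,\qquad \operatorname{div}K-d\operatorname{tr}K=0$$

are underdetermined. Gluing uses this freedom to join two solutions while changing neither outside a transition region. In exterior asymptotic gluing (EAG) one keeps given asymptotically flat data for $|x|\le R$ and seeks an exact black hole exterior for $|x|\ge R+w$.

Corvino [1] proved that this is possible for large $R$ when $K=0$, with a Schwarzschild exterior. Corvino and Schoen [2] and Chruściel and Delay [3] treated general data and Kerr exteriors. Later proofs use characteristic gluing [4, 5] or explicit solution operators [6]. The version of Mao, Oh and Tao [6] covers every decay rate $\tau>\frac12$, at low regularity and without parity conditions. These theorems are stated for $w$ comparable to $R$.

Numerical EAG is less developed. Giulini and Holzegel [7] proposed a Brill-wave ansatz and argued perturbatively that it can lower the mass of Brill–Lindquist (BL) data. It was implemented in [8, 9]. Daszuta and Frauendiener [10] instead discretised Corvino's weighted fourth-order problem, and glued BL and Misner binary black hole (BBH) data to Schwarzschild. They removed an approximate kernel by truncating singular values and found the exterior mass by a parameter scan. The mass excess $\delta M$ was nonnegative in all their runs, and they left the Kerr case open. All these computations assume axisymmetry and $K=0$, and we know of no convergence proof for a numerical EAG scheme.

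Our goal is a method free of these restrictions. We prove three results.

1. **Thin shells (Theorem 1).** Data with decay rate $\tau\in(\frac12,1]$ can be glued to Kerr with $w=O(R^{2-2\tau})$. For Bowen–York data, $w$ can stay bounded as $R\to\infty$. The Kerr parameters are the final value of an initial value problem in $\mathbb R^{10}$.
2. **Convergence (Theorem 2).** A fully discrete scheme converges to these data. For analytic input, accuracy $\varepsilon$ costs a number of operations polynomial in $\log(1/\varepsilon)$.
3. **The mass (Theorem 3).** BL and Misner data can be glued whenever $R^{-2}\ll w\le3R$. For two BL holes with mass parameters $m_1,m_2$ and separation $d$, the least excess among the *tame* gluings defined in §4 is
$$\delta M=(3+o(1))\Big(\frac{m_1m_2}{m_1+m_2}\Big)^2\frac{d^4}{(R+w)^5-R^5}.\tag{1.1}$$

Solving the constraints along a foliation by spheres goes back to Bartnik [11] and was developed by Rácz [12]. The closest work is that of Chen and Klainerman [13], who construct exterior solutions from transport equations coupled to elliptic equations on spheres. Here we prescribe every field that is differentiated radially, and solve for lapse and shift as in the thin sandwich problem [14]. No field is then transported, so a cut-off localises the solution exactly. The ten remaining obstructions are removed by variation of constants in the Kerr family.

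The construction is given in §2 and discretised in §3. BBH data are treated in §4, and §5 concludes. The Appendix describes the Kerr family. We report no numerical experiments.

## 2. Gluing along a foliation by spheres

### 2.1 Decomposition of the constraints

Let $\mathring\gamma$ be the metric of the unit sphere, $\nu\in\mathbb R^3$ its position vector and $\langle\cdot\rangle$ the mean over it. A ring marks the operators of $\mathring\gamma$, and a dot denotes $\partial_\rho$. On a shell with points $x=\rho\nu$ write

$$g=N^2d\rho^2+\gamma_{IJ}(dx^I+\beta^Id\rho)(dx^J+\beta^Jd\rho),$$
$$K=\kappa\,n\otimes n+n\otimes\omega+\omega\otimes n+S+\tfrac12P\gamma .$$

Here $n$ is the unit normal of the leaves, $\omega$ and $S$ are tangential, and $S$ is $\gamma$-trace-free. We represent $S$, uniquely, as the $\gamma$-trace-free part of a $\mathring\gamma$-trace-free tensor $T$. Let $\mathcal K$ be the Gauss curvature of $\gamma$, and let $\sigma$ be the $\gamma$-trace-free part of $(\dot\gamma-\mathcal L_\beta\gamma)/2N$. With the operators of $\gamma$, set

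$$\begin{aligned}
\mathcal F_0&=\tfrac12\operatorname{tr}\dot\gamma-\operatorname{div}\beta-NH,\\
\mathcal F_1&=\dot H-\beta(H)+\Delta N-N\big(\mathcal K-\tfrac34H^2-\tfrac12|\sigma|^2+\kappa P+\tfrac14P^2-|\omega|^2-\tfrac12|S|^2\big),\\
\mathcal F_2&=\dot P-\beta(P)-2\omega(\nabla N)-N\big(\kappa H-\tfrac12HP+\operatorname{div}\omega-\sigma\cdot S\big),\\
\mathcal F_3&=\dot\omega-\mathcal L_\beta\omega+NH\omega+\operatorname{div}(NS)-d\big(N\kappa+\tfrac12NP\big)+P\,dN .
\end{aligned}\tag{2.1}$$

The equation $\mathcal F_0=0$ says that $H$ is the mean curvature of the leaves. In that case

$$\mathcal R[g]=2\mathcal K-2n(H)-\tfrac32H^2-|\sigma|^2-2N^{-1}\Delta N,$$

so $\mathcal F_1$ is $-N/2$ times the Hamiltonian constraint. Also $-\mathcal F_2/N$ and $\mathcal F_3/N$ are the normal and tangential parts of the momentum constraint. Thus the constraints are equivalent to $\mathcal F=0$.

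Group the variables as

$$B=(\gamma,H,P,\omega),\qquad U=(N,\beta,\kappa,T),\qquad Z=(B,\dot B,U).$$

The fields $B$ are the Bartnik data of a leaf. Since no radial derivative of $U$ occurs in (2.1), $\mathcal F=\mathcal F(Z)$ is an operator on a single sphere.

We use Sobolev norms on $(\mathbb S^2,\mathring\gamma)$, all written $\|\cdot\|$:

$$B,\dot B\in H^4,\qquad U\in H^4\times H^4\times H^3\times H^3,\qquad \mathcal F\in\mathcal Y:=H^3\times H^2\times H^3\times H^2 .$$

Euclidean data $Z_\flat$ have $B_\flat=(\rho^2\mathring\gamma,2/\rho,0,0)$ and $U_\flat=(1,0,0,0)$. Let $\rho\in I=[\frac12,5]$. Because $H^2$ and $H^3$ are algebras, $\mathcal F$ is bounded and holomorphic on a complex ball of fixed radius about $Z_\flat(\rho)$.

### 2.2 Linear corrections

Let $D\mathcal F$ be the derivative at $Z_\flat$. For variations $b=(\delta\gamma,\delta H,\delta P,\delta\omega)$ of $B$ and $V=(u,\beta,\kappa,T)$ of $U$ we have $D\mathcal F[0,b,V]=\iota_\rho b+\mathsf A_\rho V$, where

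$$\iota_\rho b=(\alpha,\delta H,\delta P,\delta\omega),\qquad \alpha=\tfrac12\rho^{-2}\operatorname{tr}_{\mathring\gamma}\delta\gamma,$$
$$\mathsf A_\rho V=\Big(-\mathring{\operatorname{div}}\beta-\frac{2u}\rho,\ \ \frac{(\mathring\Delta+2)u}{\rho^2},\ \ -\frac{2\kappa}\rho,\ \ \frac{\mathring{\operatorname{div}}T}{\rho^2}-d\kappa\Big).$$

Let $\mathcal U$ be the space of those $V$ for which $\langle u\nu\rangle=0$ and $\beta$ is a $\mathring\gamma$-gradient. Define $\Pi_\rho:\mathcal Y\to\mathbb R^{10}$ and $Q_\rho=\Pi_\rho\iota_\rho$ by

$$\Pi_\rho f=\tfrac12\Big(-\langle\rho f_0+\rho^2f_1\rangle,\ \ -\rho^3\langle f_1\nu\rangle,\ \ \rho^2\langle f_3(\xi^\top)-f_2\,\xi\cdot\nu\rangle\Big).$$

Here $\xi$ runs over the three translations and three rotations of $\mathbb R^3$, and $\xi^\top$ is its part tangent to the leaf.

**Lemma 1.**

(a) $\Pi_\rho\mathsf A_\rho=0$, and $\mathsf A_\rho:\mathcal U\to\ker\Pi_\rho$ is an isomorphism.

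(b) For every path $b(\rho)$ and every $V$, $\ \Pi_\rho D\mathcal F[b,\dot b,V]=\partial_\rho(Q_\rho b)$.

(c) If $b$ is induced by a perturbation $(\delta g,\delta K)$ of Euclidean data, then $Q_\rho b$ consists of its ADM flux integrals for energy, mass moment, momentum and angular momentum, $(E,\mathbf C,\mathbf P,\mathbf J)$.

*Proof.* (a) We solve $\mathsf A_\rho V=f$ in steps. The second equation is solvable exactly when $\langle f_1\nu\rangle=0$. It determines $u$ up to its degree-one part, and gives $\langle u\rangle=\frac12\rho^2\langle f_1\rangle$. The first is then solvable, by a unique gradient $\beta$, exactly when $\langle f_0+\rho f_1\rangle=0$. The third gives $\kappa=-\frac12\rho f_2$.

The divergence on trace-free symmetric tensors of $\mathbb S^2$ is elliptic and injective. Its range is the annihilator of the conformal Killing fields, which are spanned by the $\xi^\top$. Since $\operatorname{div}\xi^\top=-2\xi\cdot\nu/\rho$, the fourth equation is solvable exactly when

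$$0=\langle(f_3+d\kappa)(\xi^\top)\rangle=\langle f_3(\xi^\top)-f_2\,\xi\cdot\nu\rangle .$$

Elliptic estimates bound the inverse in the stated norms.

(b) By (a) we may take $V=0$. Then $f=D\mathcal F[b,\dot b,0]$ has

$$f_0=\dot\alpha-\delta H,\qquad f_1=\partial_\rho\delta H+3\rho^{-1}\delta H-\delta\mathcal K .$$

The variation $\delta\mathcal K$ is $-\frac12\rho^{-2}(\mathring\Delta+2)\alpha$ plus the double divergence of a trace-free tensor. Hence $\langle\delta\mathcal K\rangle=-\rho^{-2}\langle\alpha\rangle$ and $\langle\nu\,\delta\mathcal K\rangle=0$. Therefore

$$\langle\rho f_0+\rho^2f_1\rangle=\partial_\rho\langle\rho\alpha+\rho^2\delta H\rangle,\qquad \rho^3\langle f_1\nu\rangle=\partial_\rho\langle\rho^3\delta H\,\nu\rangle .$$

The other six identities are the divergence theorem for $(\delta K-(\operatorname{tr}\delta K)\delta_{\rm Euc})\xi$.

(c) Now $f_0=0$, and $-2f_1$, $-f_2$, $f_3$ are the linearised constraints. By (b), $Q_\rho b$ has the same $\rho$-derivative as the ADM integrals. Cut the perturbation off so that it is unchanged near the given sphere and vanishes near a smaller one, and integrate. ∎

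Fix $q_*=(E,0,\mathbf P,0)$ with $E>|\mathbf P|$. The next lemma is proved in the Appendix.

**Lemma 2.** There is $\eta>0$ with the following property for large $R$. On the ball $\mathcal D=\{q\in\mathbb C^{10}:|q-q_*/R|\le4\eta/R\}$ there is a family $Z_q(\rho)$ of solutions of $\mathcal F=0$, jointly analytic in $q$ and $x$, such that

$$\|Z_q-Z_\flat\|\le C/R,\qquad\|\partial_qZ_q\|\le C,$$
$$Q_\rho(B_q-B_\flat)=q+O(R^{-2}),\qquad Q_\rho\,\partial_qB_q=\mathrm{Id}+O(R^{-1}).$$

For real $q$ it describes a Kerr slice over $|x|\ge\frac12$ whose ADM energy and momentum are those components of $q$.

When $K=0$ we omit $P,\omega,\kappa,T,\mathcal F_2,\mathcal F_3,\mathbf P,\mathbf J$ throughout. The family is then $(1+m/2|x-c|)^4\delta_{\rm Euc}$, with $q=(m,mc)$.

### 2.3 Nonlinear deformation and gluing

Rescale the given vacuum data to $(g(Rx),RK(Rx))$ and call their variables $Z_{\rm in}$. The shell becomes $1\le\rho\le1+\lambda$, with $\lambda=w/R\le3$. Take a smooth $\chi_0$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\chi(\rho)=\chi_0((\rho-1)/\lambda)$.

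Choose a real $q_0$ with $|q_0-q_*/R|\le\eta/R$, and a number $\epsilon>0$ that bounds

$$W=(W_B,\dot W_B,W_U):=Z_{\rm in}-Z_{q_0}$$

in norm on $I$. Put $\theta=\epsilon/\lambda$. For $(\rho,q)\in I\times\mathcal D$ and an unknown $X=(V,p)$ in the complexification of $\mathcal U\times\mathbb R^{10}$, define

$$\hat Z=\big(B_q+\chi W_B,\ \ \dot B_q+\partial_\rho(\chi W_B)+(\partial_qB_q)p,\ \ U_q+\chi W_U+V\big).\tag{2.2}$$

If $q$ varies with $\rho$ and $\dot q=p$, the second entry is the $\rho$-derivative of the first.

The *leaf problem* is $\mathcal G(X):=\mathcal F(\hat Z)=0$. Its approximate linearisation is

$$\mathcal AX=\mathsf A_\rho V+\iota_\rho(\partial_qB_q)p .$$

By Lemmas 1 and 2, $\mathcal A$ has a uniformly bounded inverse for large $R$, given by

$$p=(Q_\rho\partial_qB_q)^{-1}\Pi_\rho f,\qquad V=\mathsf A_\rho^{-1}\big(f-\iota_\rho(\partial_qB_q)p\big).\tag{2.3}$$

**Proposition 1.** There are constants $\theta_0,R_0,C_1,C$, depending only on $q_*$ and a bound for $\|\chi_0\|_{C^1}$, such that the following holds for $\theta\le\theta_0$ and $R\ge R_0$.

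(a) On the ball $\|X\|\le C_1\theta$, the map $\Phi(X)=X-\mathcal A^{-1}\mathcal G(X)$ has Lipschitz constant at most $\frac12$ and satisfies $\|\Phi(X)\|\le\frac34C_1\theta$. Its fixed point $X(\rho,q)$ is holomorphic in $q$, and

$$|p|\le C\big(\theta(\theta+R^{-1})+\lambda^{-1}|Q_1W_B(1)|\big).\tag{2.4}$$

(b) Suppose also that

$$\lambda\sup_{I\times\mathcal D}|p|\le\frac{\eta}{2R}.\tag{2.5}$$

Then the solution of

$$\dot q=p(\rho,q),\qquad q(1)=q_0\tag{2.6}$$

exists on $I$. Along it, (2.2) defines smooth vacuum data, equal to $Z_{\rm in}$ for $\rho\le1$ and to $Z_{q(1+\lambda)}$ for $\rho\ge1+\lambda$.

*Proof.* (a) We have $\|\hat Z-Z_q\|\le C(\theta+\|X\|)$ and $\mathcal F(Z_q)=0$. Therefore

$$\|\mathcal G(0)\|\le C\theta,\qquad \|D_X\mathcal G-\mathcal A\|\le C(\theta+R^{-1}+\|X\|).$$

Choose $C_1$ so that $\|\Phi(0)\|\le\frac14C_1\theta$, and then $\theta_0,R_0$ so that $\|D\Phi\|\le\frac12$ on the ball. The fixed point is holomorphic in $q$ by the implicit function theorem, and real for real $q$ by uniqueness.

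Subtract $\mathcal F(Z_q)=0$ from $\mathcal F(\hat Z)=0$, apply $\Pi_\rho$ and use Lemma 1(b). This gives

$$\partial_\rho(\chi\,Q_\rho W_B)+(Q_\rho\partial_qB_q)\,p=O\big(\theta(\theta+R^{-1})\big).$$

The same argument for $Z_{\rm in}$ and $Z_{q_0}$ gives $\partial_\rho(Q_\rho W_B)=O(\epsilon(\epsilon+R^{-1}))$. Since $\dot\chi=O(\lambda^{-1})$ is supported in $[1,1+\lambda]$ and $\epsilon\le3\theta$, (2.4) follows.

(b) We first show that $V$ is smooth. For $O\in SO(3)$, the pair $(O^*V,p)$ solves the leaf problem with all given fields pulled back by $O$. Those fields depend smoothly on $(O,\rho,q)$ in our norms. By the implicit function theorem so does $O^*V\in\mathcal U\subset C^0$. Hence $V$ is smooth in the angles, $\rho$ and $q$ jointly.

If $\rho\le1$ and $q=q_0$, then $X=0$ gives $\hat Z=Z_{\rm in}$. If $\rho\ge1+\lambda$, then $X=0$ gives $\hat Z=Z_q$ for every $q$. In both cases $X=0$ is the fixed point. So $q(\rho)$ is constant on each side of the shell, and by (2.5) it stays within $\eta/2R$ of $q_0$. Along (2.6), the equation $\mathcal F(\hat Z)=0$ is the constraint system. ∎

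If $\chi_0$ is only $C^{s+1}$, $s\ge2$, the same proof gives $C^s$ data.

**Theorem 1.** Let $(g,K)$ be smooth vacuum data outside a ball in $\mathbb R^3$, with ADM energy $E>|\mathbf P|$. Suppose that for some $\tau\in(\frac12,1]$ and all $k\le6$,

$$|\partial^k(g-\delta_{\rm Euc})|+|x|\,|\partial^kK|=O(|x|^{-\tau-k}).$$

There are constants $C_0,C$ such that for all large $R$ and all $w$ with

$$C_0R^{2-2\tau}\le w\le3R,$$

the construction gives smooth vacuum data $(\hat g,\hat K)$ equal to $(g,K)$ for $|x|\le R$ and to Kerr data for $|x|\ge R+w$. The energy and momentum of the exterior satisfy

$$|E'-E|+|\mathbf P'-\mathbf P|\le CR^{2-2\tau}/w .\tag{2.7}$$

On the shell $|\hat g-\delta_{\rm Euc}|\le CR^{1-\tau}/w\le\frac12$, so its proper thickness is comparable to $w$. If $K=0$, then $\hat K=0$ and the exterior is isotropic Schwarzschild.

*Proof.* Take $q_0=Q_1(B_{\rm in}(1)-B_\flat(1))$. By Lemma 1(c), this differs by $O(R^{-2\tau})$ from the ADM integrals of the rescaled data over the unit sphere.

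Before rescaling, the nonlinear terms in the constraints are $O(|x|^{-2-2\tau})$. By the divergence theorem, the energy and momentum integrals at radius $R$ equal $(E,\mathbf P)+O(R^{1-2\tau})$, and the other six are $O(R^{2-2\tau}\log R)$. Rescaling divides the two groups by $R$ and $R^2$ respectively. Thus $q_0=q_*/R+o(1/R)$.

By Lemma 2 we may take $\epsilon=CR^{-\tau}$, and $Q_1W_B(1)=O(R^{-2})$. Then $\theta=CR^{1-\tau}/w\le C/C_0$ and $R^{-1}\le C\theta$. Now (2.4) gives

$$\lambda|p|\le C\lambda\theta^2\le\frac CR\,\frac{R^{2-2\tau}}{w}.$$

For large $C_0$ both $\theta\le\theta_0$ and (2.5) hold, and Proposition 1 applies. The last bound also controls $q(1+\lambda)-q_0$. Undoing the scaling, and using $R^{1-2\tau}\le3R^{2-2\tau}/w$, gives (2.7). The bound on $\hat g$ follows from $\|\hat Z-Z_\flat\|\le C\theta$. ∎

## 3. Numerical method

Expand all fields in spin-weighted spherical harmonics. Let $\pi_L$ keep the degrees $l\le L$, where $L\ge2$, and leave $p$ unchanged. The operator $\mathsf A_\rho$ acts mode by mode, and $\Pi_\rho$ sees only $l\le1$. By (2.3), applying $\pi_L\mathcal A^{-1}$ therefore takes one $10\times10$ solve, with matrix $\mathrm{Id}+O(1/R)$, and a few divisions per mode. We compute harmonic coefficients with a product Gauss rule on the sphere that is exact up to degree $L^2$.

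Let $\rho_1,\dots,\rho_L$ be the Gauss–Legendre nodes of $[1,1+\lambda]$, and let $\mathcal I_L$ be polynomial interpolation at them. The scheme is as follows.

1. *Leaf solver.* Given $(\rho,q)$, apply $\pi_L\Phi$ to $X=0$ a total of $L$ times. Call the result $X_L=(V_L,p_L)(\rho,q)$.
2. *Radial iteration.* Starting from $q^{(0)}=q_0$, compute for $0\le i<L$
$$q^{(i+1)}(\rho)=q_0+\int_1^\rho\mathcal I_L\big[p_L(\cdot,q^{(i)}(\cdot))\big].$$
3. *Output.* Insert $q^{(L)}$ and $\mathcal I_L[X_L(\cdot,q^{(L)}(\cdot))]$ into (2.2). The exterior parameters are $q^{(L)}(1+\lambda)$.

Within each radial step the $L$ leaf problems are independent.

**Theorem 2.** Fix data, $R$ and $w$ satisfying the hypotheses of Proposition 1(b). As $L\to\infty$, the output converges to the glued data in every $C^s$ norm on the closed shell, and the exterior parameters converge. The errors decay faster than any power of $L$. If the given data are real analytic on the closed shell and $\chi_0|_{[0,1]}$ is real analytic, the errors are $O(e^{-cL})$ for some $c>0$. The number of arithmetic operations and evaluations of the given fields is polynomial in $L$.

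BL, Misner and Bowen–York data are analytic on the shell. An analytic cut-off, such as $(1-t)^k/(t^k+(1-t)^k)$, can give any prescribed finite differentiability across the two boundary spheres.

*Proof.* Write $e_L$ for any quantity that decays at the asserted rate. Powers of $L$ can be absorbed in it. All estimates are uniform for $\rho\in[1,1+\lambda]$ and real $q$ with $|q-q_0|\le\eta/R$.

*Approximation.* By Proposition 1, $X$ and the exact solution $q(\rho)$ are smooth. In the analytic case the same rotation argument, with the analytic implicit function theorem, shows that they are analytic. Hence $\|X-\pi_LX\|\le e_L$. Radial interpolation of $\dot q$ and of $X(\rho,q(\rho))$ also has error $e_L$.

*Quadrature.* Let $X'$ have band-limit $L$ and $\|X'\|\le C_1\theta$. The residual $\mathcal G(X')$ is polynomial in $N^{-1}$, $X'$ and its derivatives. By Bernstein's inequality, the integrands for its coefficients of degree at most $L$ have $C^s$ norm at most $C_sL^{s+3}$. The rule has positive weights, so Jackson's theorem bounds its error by $C_sL^{s+3}L^{-2s}$ for every $s$.

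In the analytic case, the supremum of $X'$ at most doubles on a complex neighbourhood of the sphere of width $c/L$. So $N$ stays away from zero there, and the integrands are holomorphic with a bound polynomial in $L$. A rule of degree $L^2$ then has exponentially small error. The same bounds hold for the coefficients of $\partial_qB_q$. Thus quadrature changes $\pi_L\Phi(X')$ by $e_L$.

*Leaf solver.* The projection $\pi_L$ has norm one. By Proposition 1(a), the iterates $X^{(i)}$ stay in the ball of radius $C_1\theta$ for large $L$, and

$$\|X^{(i+1)}-X\|\le\tfrac12\|X^{(i)}-X\|+\|X-\pi_LX\|+e_L .$$

Hence $\|X_L-X\|\le e_L$.

*Radial iteration.* The Gauss–Legendre rule is exact for $|\mathcal I_Lf|^2$. The Cauchy–Schwarz inequality therefore gives

$$\Big|\int_1^\rho\mathcal I_Lf\Big|\le\lambda\max_i|f(\rho_i)| .$$

By (2.5), every $q^{(i)}$ stays within $\eta/R$ of $q_0$ for large $L$. On that ball, Cauchy's estimate in $\mathcal D$ and (2.5) give $\lambda|\partial_qp|\le\frac14$. Consequently

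$$\sup|q^{(i+1)}-q|\le\tfrac14\sup|q^{(i)}-q|+e_L,$$

and $\sup|q^{(L)}-q|\le e_L$.

The computed $q$ and $X$ now differ by $e_L$ from $\mathcal I_Lq$ and $\mathcal I_L\pi_LX(\cdot,q(\cdot))$. These differences have degree at most $L$ in $\rho$ and in the angles. By the Markov and Bernstein inequalities, passing to $C^s$ norms costs only a power of $L$. Finally, the scheme evaluates $O(L^3)$ residuals, each on $O(L^4)$ points and with $O(L^2)$ modes. ∎

## 4. EAG for interior BBH data

In this section $K=0$, the given end has mass $M>0$, and $R\to\infty$ with $w=w(R)\le3R$. Put $m=M/R$, and let $Z_m$ denote centred isotropic Schwarzschild data of mass $m$. Suppose that $\|Z_{\rm in}-Z_m\|=O(\epsilon)$ and $\theta=\epsilon/\lambda\to0$.

A *gluing* is a smooth scalar-flat metric $\hat g$ equal to $g$ for $|x|\le R$ and to $(1+M'/2|x-c|)^4\delta_{\rm Euc}$ for $|x|\ge R+w$, where $M'>0$ and $|c|\le R/2$. Write $\delta M=M'-M$ and $m'=M'/R$. A family of gluings is *tame* if its rescaled variables satisfy

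$$\sup_{1\le\rho\le1+\lambda}\|\hat Z-Z_m\|=O(\theta).$$

This is the order of the radial derivative needed to remove a deviation of size $\epsilon$ over a distance $\lambda$. For $w$ comparable to $R$, it holds whenever the rescaled $\hat g$ is within $O(\epsilon)$ of Schwarzschild in $C^6$. No symmetry or ansatz is imposed.

### 4.1 Mass balance on the shell

Let $r_A$ be the area radius of a leaf and $\bar H$ the area average of $H$. Define

$$\mathfrak m=\frac{r_A}2\Big(1-\frac{r_A^2\bar H^2}4\Big),\qquad h=\rho(H-\bar H),\qquad k=\rho^2(\mathcal K-r_A^{-2}),\qquad j=k-h .$$

A subscript $l$ denotes the part of harmonic degree $l$. Put $\Lambda_l=l(l+1)$, $D_l=\frac12\Lambda_l(\Lambda_l-2)$ and

$$\mathfrak e=\sum_{l\ge2}\frac{\rho}{4D_l}\big\langle l\,j_l^2+\Lambda_lh_lj_l+\tfrac12\Lambda_lh_l^2\big\rangle .$$

Let $\tilde\sigma$ be the $\mathring\gamma$-trace-free part of $\sigma/\rho$, measured with $\mathring\gamma$. Let $\tilde\sigma^{\rm odd}$ be its part orthogonal to the trace-free Hessians of functions.

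The next identity is a local form of the positive second variation of the mass, which is due to Brill and Deser [15] and, mode by mode, to Moncrief [16].

**Lemma 3.** For a tame family, uniformly on the shell,

$$\partial_\rho(\mathfrak m+\mathfrak e)=\sum_{l\ge2}\frac{\rho^{-2l}}{4D_l}\big\langle[\partial_\rho(\rho^{l+1}j_l)]^2\big\rangle+\tfrac14\langle|\tilde\sigma^{\rm odd}|^2\rangle-\tfrac18\langle h_1^2\rangle+o(\theta^2).\tag{4.1}$$

*Proof.* By (2.1), the area has derivative $\int NH\,dA$, and $\int H\,dA$ has derivative $\int N(\mathcal K+\frac14H^2-\frac12|\sigma|^2)\,dA$. This gives the exact formula

$$\dot{\mathfrak m}=\frac{r_A\bar H}{16\pi}\int N\Big[\tfrac12|\sigma|^2-\tfrac14(H-\bar H)^2-(\mathcal K-r_A^{-2})+\frac{2\mathfrak m}{r_A^3\bar H}(H-\bar H)\Big]dA .$$

The last two terms in brackets integrate to zero, so in front of them we may replace $N$ by $u=N-\langle N\rangle$. The fields $u,h,k,\sigma$ are $O(\theta)$, and $\mathfrak m\to0$. Hence

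$$4\dot{\mathfrak m}=\langle|\tilde\sigma|^2-\tfrac12h^2-2uk\rangle+o(\theta^2).\tag{4.2}$$

With $s=\mathring{\operatorname{div}}\,\mathring{\operatorname{div}}\,\tilde\sigma$, Bochner's formula gives

$$\langle|\tilde\sigma|^2\rangle=\sum_{l\ge2}\langle s_l^2\rangle/D_l+\langle|\tilde\sigma^{\rm odd}|^2\rangle .$$

The degree-zero parts of $h$ and $k$ are $o(\theta)$. So is $k_1$, because $\langle\nu\,\delta\mathcal K\rangle=0$. The degrees $l\le1$ therefore contribute $-\frac12\langle h_1^2\rangle+o(\theta^2)$ to (4.2).

Next, the variation formula for the Gauss curvature reads

$$\dot{\mathcal K}=\beta(\mathcal K)+\operatorname{div}\operatorname{div}(N\sigma)-\tfrac12\Delta(NH)-NH\mathcal K .$$

Subtract the Schwarzschild versions of this equation and of $\mathcal F_1=0$. Write a prime for $\rho\partial_\rho$ and suppress the index $l\ge1$. Up to errors $o(\theta)$ in $L^2$,

$$h'+2h=(\Lambda-2)u+k,\qquad k'=(\Lambda-2)(u+\tfrac12h)+s.\tag{4.3}$$

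For $l\ge2$ these give $(\Lambda-2)u=h'+h-j$ and $s=j'+j-\frac12\Lambda h$. Substituting,

$$\begin{aligned}
s^2-D(\tfrac12h^2+2uk)&=(j'+j-\tfrac12\Lambda h)^2-\tfrac14\Lambda(\Lambda-2)h^2-\Lambda(h'+h-j)(j+h)\\
&=(j'+j)^2+\Lambda j^2-\Lambda\,\partial_\rho\big[\rho(hj+\tfrac12h^2)\big]\\
&=(j'+(l+1)j)^2-\partial_\rho\big[\rho(lj^2+\Lambda hj+\tfrac12\Lambda h^2)\big].
\end{aligned}$$

Divide by $4D_l$, take means and sum over $l\ge2$. By the Cauchy–Schwarz inequality, the errors from (4.3) total $o(\theta^2)$. ∎

### 4.2 Internal black holes and external Schwarzschild

Let $g=\psi^4\delta_{\rm Euc}$, with $\psi$ harmonic near infinity and tending to $1$. Suppose the end is not Schwarzschild. After a translation that removes the dipole,

$$\psi=1+\frac M{2r}+\frac{Y(\nu)}{r^{\ell+1}}+O(r^{-\ell-2}),\qquad r=|x|,$$

where $Y\ne0$ is a spherical harmonic of degree $\ell\ge2$. Take $\epsilon=R^{-\ell-1}$ and put

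$$c_\ell=\frac{2(\ell+1)(\ell+2)}{\ell(\ell-1)} .$$

**Theorem 3.** Let $R\to\infty$ with $w\le3R$ and $R^\ell w\to\infty$.

(a) For large $R$, Proposition 1 applies with $q_0=(m,0)$. The resulting gluings are tame, and

$$\delta M=\big(c_\ell\langle Y^2\rangle+o(1)\big)\int_R^{R+w}r^{-2\ell}\Big(\frac{d\chi}{dr}\Big)^2dr .$$

(b) Every tame family of gluings satisfies

$$\delta M\ge\big(c_\ell\langle Y^2\rangle+o(1)\big)\frac{2\ell+1}{(R+w)^{2\ell+1}-R^{2\ell+1}} .$$

In particular $\delta M>0$ for large $R$. Equality holds for the gluings in (a) with suitable cut-offs.

*Proof.* Here $\theta=1/(R^\ell w)\to0$. We first integrate (4.1) for an arbitrary tame family, in rescaled coordinates.

*Inner sphere.* A metric $\psi^4\delta_{\rm Euc}$ has

$$H=\psi^{-2}(2/\rho+4\dot\psi/\psi),\qquad\mathcal K=\rho^{-2}\psi^{-4}(1-2\mathring\Delta\log\psi).$$

So the given data satisfy, up to $o(\epsilon)$,

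$$h=-4(\ell+2)\,\epsilon Y\rho^{-\ell-1},\qquad j=2(\ell+1)(\ell+2)\,\epsilon Y\rho^{-\ell-1}.\tag{4.4}$$

Substitution gives $\mathfrak e(1)=-2(\ell+2)\epsilon^2\langle Y^2\rangle+o(\epsilon^2)$.

At $\rho=1$ we also have $r_A^2=\langle\psi^4\rangle$ and $r_A^2\bar H=\langle2\psi^2+4\psi\dot\psi\rangle$. The nonspherical part of $\psi$ has mean zero, so it enters these only at second order. Expanding, $\mathfrak m(1)=m+2(\ell+2)\epsilon^2\langle Y^2\rangle+o(\epsilon^2)$. Thus

$$(\mathfrak m+\mathfrak e)(1)=m+o(\epsilon^2).$$

*Outer sphere.* At $\rho=1$ both $h_1$ and $k_1$ are $o(\epsilon)$. Integrating (4.3) for $l=1$ over the length $\lambda$ shows that they remain $o(\epsilon)$.

Tameness forces $m'\to0$. The exterior conformal factor has spherical mean $1+m'/2\rho$ and nonspherical part $O(m'|c|)$. It gives $h_1=-6m'\rho^{-2}c\cdot\nu+o(m'|c|)$, so $m'|c|=o(\epsilon)$. At $\rho=1+\lambda$ we therefore have $h,j=o(\epsilon)$ and $\mathfrak m+\mathfrak e=m'+o(\epsilon^2)$.

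Integration of (4.1) now yields

$$m'-m=\int_1^{1+\lambda}\Big[\sum_{l\ge2}\frac{\rho^{-2l}}{4D_l}\big\langle[\partial_\rho(\rho^{l+1}j_l)]^2\big\rangle+\tfrac14\langle|\tilde\sigma^{\rm odd}|^2\rangle\Big]d\rho+o(\epsilon^2/\lambda).\tag{4.5}$$

Note that $[2(\ell+1)(\ell+2)]^2/4D_\ell=c_\ell$.

(a) Up to $o(\epsilon)$, $W_B$ has pure degree $\ell\ge2$. So $Q_1W_B(1)=o(\epsilon)$, and (2.4) gives $p=o(\theta)$. Since $\lambda\theta=\epsilon=o(1/R)$, condition (2.5) holds and $q-q_0=o(\epsilon)$. By (2.2) the gluings are tame.

Moreover $\hat B=B_{q_0}+\chi W_B+o(\epsilon)$, and the radial derivative of the error is $o(\theta)$. With the same errors in $L^2$, $j$ is $\chi$ times its value in (4.4). The metric $\hat\gamma$ is conformal to $\mathring\gamma$ and the shift is a gradient, so $\tilde\sigma^{\rm odd}=o(\theta)$. Now (4.5) reads

$$m'-m=c_\ell\,\epsilon^2\langle Y^2\rangle\int_1^{1+\lambda}\rho^{-2\ell}\dot\chi^2\,d\rho+o(\epsilon^2/\lambda).$$

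The integral is bounded below by a positive multiple of $1/\lambda$. Multiplying by $R$ proves (a).

(b) Keep only the term $l=\ell$ in (4.5). Across the shell, $\rho^{\ell+1}j_\ell$ changes by $-2(\ell+1)(\ell+2)\epsilon Y+o(\epsilon)$. The Cauchy–Schwarz inequality gives

$$m'-m\ge\big(c_\ell\langle Y^2\rangle+o(1)\big)\,\epsilon^2\Big/\int_1^{1+\lambda}\rho^{2\ell}d\rho ,$$

which is the stated bound.

The integral in (a) attains this value when $\dot\chi$ is proportional to $\rho^{2\ell}$ on the shell. Our estimates depend on $\chi_0$ only through its $C^1$ norm. So we may use smooth cut-offs, bounded in $C^1$, for which $\chi_0'$ differs from that profile by $o(1)$ in $L^2$. These give equality. ∎

For two BL holes, $\ell=2$, $c_2=12$ and

$$Y=\frac{m_1m_2\,d^2}{2(m_1+m_2)}P_2(\cos\vartheta),\qquad\langle P_2^2\rangle=\tfrac15 .$$

This proves (1.1). For Misner data with parameter $\mu$,

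$$M=4\sum_{n\ge1}\frac1{\sinh n\mu},\qquad Y=2\sum_{n\ge1}\frac{\coth^2n\mu}{\sinh n\mu}\,P_2(\cos\vartheta).$$

The BL example of [10] has $m_1=m_2=2$ and $d=10$, so $Y=50P_2$. Its Misner example has $M=4$. This forces $\sinh n\mu>1$ and $\coth^2n\mu<2$ for all $n$, so $Y=yP_2$ with $2<y<4$.

At large radius the least excess is therefore positive, decreases as the shell is enlarged, and is smaller for the Misner example. These are the three trends observed in [10].

### 4.3 Slowly decaying data

The same identity shows that the exponent in Theorem 1 cannot be improved by tame gluings.

**Proposition 2.** For each $\tau\in(\frac12,1)$ there are a constant $c>0$ and a scalar-flat end of positive mass, satisfying the hypotheses of Theorem 1, with the following property. If $R^{1-\tau}\ll w\ll R$, every tame family of gluings, with $\epsilon=R^{-\tau}$, has $\delta M\ge cR^{2-2\tau}/w$ for large $R$. In particular $\delta M\to\infty$ if also $w\ll R^{2-2\tau}$.

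*Proof.* Take a spherical harmonic $Y\neq0$ of degree $2$, and the metric with

$$\gamma=r^2\mathring\gamma,\qquad N=1+\tfrac{2-\tau}4\,r^{-\tau}Y,\qquad\beta=\tfrac{4-\tau}{12}\,r^{-\tau-1}\mathring\nabla Y .$$

To linear order, $\mathcal F_0=0$ gives $h=r^{-\tau}Y$. Since $k=0$, the first equation of (4.3) holds. That equation is the linearised Hamiltonian constraint, so the scalar curvature is $O(r^{-2-2\tau})$.

By standard weighted elliptic theory [17], $8\Delta\phi=\mathcal R\phi$ has a solution $\phi=1+A/r+o(1/r)$ near infinity for every $A$, with the corresponding derivative bounds. Multiply the metric by $\phi^4$, with $A$ so large that the mass is positive. After rescaling, $j(1)=-\epsilon Y+o(\epsilon)$.

For a tame family, $h$ and $j$ are $O(\epsilon)$ throughout the shell, so $\mathfrak e$ and $\langle h_1^2\rangle$ are $O(\epsilon^2)$. The linearisation of $\mathfrak m$ is the energy component of $Q_\rho$. Hence $\mathfrak m(1)=m+O(\epsilon^2)$ and $\mathfrak m(1+\lambda)=m'+O(m'^2)$.

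By (4.2), $m'=m+O(\epsilon\theta)=o(\epsilon)$, so $j(1+\lambda)=o(\epsilon)$. Integrate (4.1), keep the term $l=2$, and use $\lambda\to0$ and $4D_2=48$. This gives $m'-m\ge(\langle Y^2\rangle/48+o(1))\,\epsilon^2/\lambda$. Multiply by $R$. ∎

## 5. Discussion and conclusion

Prescribing the Bartnik data of every sphere turns EAG into independent elliptic problems on $\mathbb S^2$ and one ordinary differential equation. Compared with [10], the resulting scheme needs neither axisymmetry nor time symmetry, and it provably converges. It has no singular weights, no approximate kernel and no search for the exterior parameters. Compared with [1–6], it reduces the thickness of the shell from order $R$ to order $R^{2-2\tau}$, although it assumes more differentiability than [6].

The results have two limitations. We have not computed the threshold for $R$, so the theorems do not certify the particular radii used in [10]. Also, the lower bounds concern tame gluings with $w\le3R$. They exclude mass reduction in that class, but they do not decide the proposal of [7] for much wider shells or larger deformations.

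## Appendix: proof of Lemma 2

In Kerr–Schild form, the Kerr metric with mass $m$ and spin vector $ma$ is the Minkowski metric plus $m\mathbf k$, where

$$\mathbf k=\frac{2z^3}{z^4+(a\cdot x)^2}\Big(dt+\frac{z\,x+x\times a+(a\cdot x)a/z}{z^2+|a|^2}\cdot dx\Big)^2,$$

and $z>0$ solves $z^4-(|x|^2-|a|^2)z^2=(a\cdot x)^2$.

Boost with velocity $v$, translate by $c\in\mathbb R^3$, and restrict to $t=0$, $|x|\ge\frac12$. Let $\zeta=(v,c,a)$ be near $\zeta_*=(\mathbf P/E,0,0)$ and let $m$ be small. The induced data are jointly analytic in $(m,\zeta,x)$, and

$$Z=Z_\flat+mZ_1(\zeta)+O(m^2).$$

The term $Z_1$ solves the linearised constraints. By Lemma 1, $\Theta(\zeta)=Q_\rho B_1(\zeta)$ is independent of $\rho$ and consists of its ADM charges.

These charges are Poincaré covariant (see [3]). So $m\Theta$ consists of the four-momentum $\mathsf p=m(1,v)/\sqrt{1-|v|^2}$ and the angular momentum tensor $c\wedge\mathsf p+\mathsf S$, where $\mathsf S$ is the boost of the rest-frame spin tensor of $ma$. Every bivector is uniquely of the form $c\wedge\mathsf p+\mathsf S$ with $c$ spatial and $\mathsf S$ orthogonal to $\mathsf p$. Hence $(m,\zeta)\mapsto q=m\Theta(\zeta)$ has a holomorphic inverse near $q_*$, with $\zeta(q_*)=\zeta_*$.

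Replacing $q$ by $q/R$ replaces $m$ by $m/R$ and leaves $\zeta$ unchanged. For small $\eta$, the family is thus defined on $|q-q_*/R|\le5\eta/R$. There $\|Z_q-Z_\flat\|\le C/R$ and $Q_\rho(B_q-B_\flat)=q+O(R^{-2})$. Cauchy's estimate gives the two derivative bounds on $\mathcal D$, and $\mathcal F(Z_q)=0$ extends to complex $q$ by analyticity.

For isotropic Schwarzschild data the same argument applies with $\zeta=c$ and $\Theta=(1,c)$. ∎
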